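\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\parag}[1]{\par\medskip\noindent{\bf #1} }

\title{Convex polytopes from four quadrants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $ES_d(n)$ denote the least number of points in general position in $\R^d$ that forces $n$ of them to be in convex position. In 2022, Pohoata and Zakharov proved that
$$ES_d(n)=2^{o(n)}$$
for every $d\ge 3$. We give a short proof of their theorem. Apart from an elementary count, it needs only the two tools from the 1935 paper of Erd\H{o}s and Szekeres, namely Ramsey's theorem and the cups-vs-caps theorem, and it uses each of them once.
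\end{abstract}

\section{Introduction}

A set of at least $d+1$ points in $\R^d$ is in {\it general position} if every hyperplane contains at most $d$ of them. A finite set is in {\it convex position} if none of its points lies in the convex hull of the others. We write $ES_d(n)$ for the least $N$ such that among any $N$ points in general position in $\R^d$ there are $n$ in convex position.

Erd\H{o}s and Szekeres \cite{ES35} showed in 1935 that $ES_2(n)$ is finite. They did so twice, first by Ramsey's theorem and then by an argument about cups and caps, which gives $ES_2(n)\le\binom{2n-4}{n-2}+1$. They later proved that $ES_2(n)\ge 2^{n-2}+1$ \cite{ES60}, and Suk \cite{Suk17} established that $ES_2(n)=2^{n+o(n)}$. See \cite{HMPT20} and the recent preprints \cite{HSS26,Poly26} for improvements of the error term.

In higher dimensions, a generic projection shows that
\begin{equation}\label{proj}
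ES_d(n)\le ES_{d-1}(n)\qquad\text{for } d\ge 3,
\end{equation}
an observation due to Valtr (see \cite{MS00}). Pohoata and Zakharov \cite{PZ22} discovered that the growth is subexponential already for $d=3$. Their proof combines the cups-vs-caps theorem with the positive fraction theorem of P\'or and Valtr \cite{PV02}, repeated ham sandwich cuts, and two applications each of the theorems of Kirchberger, Dilworth and Ramsey. Very recently, Shao \cite{Shao26} obtained the much stronger bound $ES_3(n)\le 2^{O(n^{32/33}\log n)}$. That argument is more involved: it starts from results of \cite{PZ22}, and adds a Helly-type theorem and a delicate selection of tetrahedra that avoid prescribed lines.

The purpose of this paper is to give a simple proof of the theorem of Pohoata and Zakharov.

\begin{theorem}\label{main}
Let $\epsilon>0$ and let $n$ be sufficiently large in terms of $\epsilon$. Then every set of at least $2^{\epsilon n}$ points in general position in $\R^3$ has $n$ points in convex position. That is,
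$$ES_3(n)=2^{o(n)}.$$
\end{theorem}

By \eqref{proj}, the same bound follows in every dimension $d\ge3$.

We keep the general plan of \cite{PZ22}, which has its roots in \cite{Suk17}. One finds $t$ large clusters of points, takes a cap of about $n/t$ points from each, and uses Ramsey's theorem to make the caps fit together. What is new is the way the caps are found. Two planes, each meeting the moment curve three times, can be placed so that the curve winds around their common line and visits the four quadrants in the order
$$Q_1,\ Q_2,\ Q_3,\ Q_0,\ Q_1,\ Q_2,\ Q_3.$$
Project along this line. In a cluster lying in $Q_0$, the planar cups-vs-caps theorem gives a cap which faces away from one of the other three quadrants. We cannot control which one, but we do not need to, since each of them is visited both before and after $Q_0$. Moreover, the two planes can be spanned by points of the given set. For this reason a simple count provides all the separation between clusters that we require.

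\section{Preliminaries}

This section contains the two classical theorems we rely on, and two short propositions.

\parag{Cups-vs-caps in a quadrant.} A set of $a$ points in the plane is an {\it $a$-cup} if through each of its points there is a non-vertical line with all its other points strictly above. An {\it $a$-cap} is defined in the same way, with `below' in place of `above'.

\begin{theorem}[Erd\H{o}s--Szekeres \cite{ES35}]\label{cups}
Let $a,b\ge2$. Any set of more than $\binom{a+b-4}{a-2}$ points in the plane, with distinct first coordinates and no three collinear, contains an $a$-cup or a $b$-cap.
\end{theorem}

We also borrow a relative notion from \cite{PZ22}. Given $Z\subset\R^d$, a finite set $K\subset\R^d$ is a {\it $Z$-cap} if
$$y\notin\conv\big(Z\cup (K\setminus\{y\})\big)\qquad\text{for every } y\in K.$$
Let $Q_0,Q_1,Q_2,Q_3$ be the open quadrants of $\R^2$ on which the coordinates have signs $(+,+)$, $(+,-)$, $(-,-)$, $(-,+)$, respectively.

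\begin{prop}\label{quad}
Let $n\ge2$ and $m\ge1$. Let $Y\subset Q_0$ be a set of more than $\binom{n+3m}{3m}$ points such that no three points of $Y\cup\{0\}$ are collinear. Then $Y$ contains either $n$ points in convex position, or a $Q_i$-cap of size $m$ for some $i\in\{1,2,3\}$.
\end{prop}

\begin{proof}
As in \cite{TV98}, we apply a projective transformation before looking for cups and caps. Let $\phi(u,v)=(v/u,1/u)$. For $(u,v)\in Q_0$, the point $\phi(u,v)$ lies above, on, or below the graph of $\xi\mapsto\alpha+\beta\xi$ according as $\alpha u+\beta v$ is less than, equal to, or greater than $1$. By the hypothesis on $Y\cup\{0\}$, the images of the points of $Y$ have distinct first coordinates and no three are collinear. Theorem \ref{cups} therefore gives $K\subset Y$ such that $\phi(K)$ is an $n$-cap or a $3m$-cup.

In the first case, each $y\in K$ has a linear form which equals $1$ at $y$ and exceeds $1$ on $K\setminus\{y\}$. Hence $K$ is in convex position.

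In the second case, each $y\in K$ has a linear form $\ell_y(u,v)=\alpha u+\beta v$ which equals $1$ at $y$ and is less than $1$ on $K\setminus\{y\}$. Every linear form is nonpositive on some quadrant, and for $\ell_y$ this quadrant is not $Q_0$, because $\ell_y(y)=1$. So for some $i\in\{1,2,3\}$ there are $m$ points $y\in K$ with $\ell_y\le0$ on $Q_i$. These points form a $Q_i$-cap.
\end{proof}

\parag{Clusters.} Let $X\subset\R^3$ be a finite set in general position. For $T\subset X$, the planes spanned by triples of points of $T$ cut space into open regions, which we call the {\it cells} of $T$. Every point of $X\setminus T$ lies in one of them. Given $S\subset X$ and $p\in S$, define the {\it cluster} $X_p$ to be the set of points of $X$ that lie in the same cell of $S\setminus\{p\}$ as $p$. Thus
\begin{equation}\label{side}
\text{$X_p$ lies strictly on the same side as $p$ of every plane spanned by points of $S\setminus\{p\}$.}
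\end{equation}
The next proposition is a weak substitute for the same-type lemma of B\'ar\'any and Valtr \cite{BV98}. Its proof is a count of the kind used in \cite{PV02} and \cite[Section 4]{PZ22}.

\begin{prop}\label{clusters}
Let $r\ge4$ and $M\ge1$. If $|X|\ge r^{10}M+r$, then there is an $r$-element set $S\subset X$ such that $|X_p|>M$ for all $p\in S$.
\end{prop}

\begin{proof}
Put $N=|X|$. Any $h$ planes cut space into at most $\sum_{i\le 3}\binom hi\le(h+1)^3$ regions \cite[Section 6.1]{Mat}, so a set $T\subset X$ of size $r-1$ has at most $r^9$ cells. Hence at most $r^9M$ points $p\in X\setminus T$ lie in a cell of $T$ containing at most $M$ points of $X$. Every $r$-element set that violates the conclusion has the form $T\cup\{p\}$ for such a pair. The number of these sets is therefore at most
$$\binom N{r-1}r^9M<\binom N{r-1}\frac{N-r+1}{r}=\binom Nr,$$
and some $r$-element set remains.
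\end{proof}

\parag{Homogeneous sequences.} The {\it orientation} of four points $a,b,c,x\in\R^3$ is the sign of
$$[a,b,c,x]=\det\begin{pmatrix}1&1&1&1\\ a&b&c&x\end{pmatrix}.$$
A linearly ordered set $H\subset\R^3$ in general position is {\it homogeneous} if all its increasing quadruples have the same orientation. Points along the moment curve are the standard example. Such sets also underlie the above--below argument of \cite{PZ22}, as explained in \cite{CP26}.

We need only one property. If $a<b<c$ belong to a homogeneous set $H$, then the affine function $x\mapsto[a,b,c,x]$ vanishes exactly on the plane $abc$, and {\it as $x$ runs through the other points of $H$, the sign of this function flips precisely when $x$ passes $a$, $b$ or $c$}. Indeed, sorting $(a,b,c,x)$ takes one transposition for each of $a,b,c$ that comes after $x$.

Homogeneous sets will be supplied by Ramsey's theorem.

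\begin{theorem}[Ramsey \cite{Ramsey}]\label{ramsey}
For all positive integers $c$ and $t\le k$ there is an integer $r\ge k$ with the following property. Whenever the $t$-element subsets of an $r$-element set are colored with $c$ colors, there is a $k$-element subset all of whose $t$-element subsets have the same color.
\end{theorem}

\section{Proof of Theorem \ref{main}}

Fix an integer $t\ge4$, and let $r=r(t)$ be given by Theorem \ref{ramsey} with $c=2t$ and $k=4t$. For $n\ge2$, put $m=\lceil n/t\rceil$ and $M=\binom{n+3m}{3m}$. We will show that
\begin{equation}\label{bound}
ES_3(n)\le r^{10}M+r.
\end{equation}
This is enough. Indeed, $M\le\big(e(t+3)/3\big)^{3m}\le(t+3)^{3m}$, so \eqref{bound} gives
$$\limsup_{n\to\infty}\frac{\log_2 ES_3(n)}{n}\le\frac{3\log_2(t+3)}{t},$$
and the right-hand side is less than $\epsilon$ if $t$ is large.

Suppose that $X\subset\R^3$ is a set of $r^{10}M+r$ points in general position, no $n$ of which are in convex position. Take $S$ and its clusters $X_p$ from Proposition \ref{clusters}, and order $S$ arbitrarily. For $A\subset S$ write $X_A=\bigcup_{a\in A}X_a$. Say that a point $p\in S\setminus A$ is {\it good for $A$} if $X_p$ contains an $X_A$-cap of size $m$.

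\begin{prop}\label{wind}
Suppose that a homogeneous subset of $S$ contains points $p,q_1,\dots,q_6$ and possibly empty sets $L_1,L_2,L_3,R_1,R_2,R_3$, appearing in the order
\begin{equation}\label{order}
L_1<q_1<L_2<q_2<L_3<q_3<p<q_4<R_1<q_5<R_2<q_6<R_3.
\end{equation}
Then $p$ is good for $L_i\cup R_i$ for some $i\in\{1,2,3\}$.
\end{prop}

\begin{proof}
Let $u(x)=\pm[q_1,q_3,q_5,x]$ and $v(x)=\pm[q_2,q_4,q_6,x]$, with the signs chosen so that $u(p)>0$ and $v(p)>0$. By homogeneity, these two functions have the following signs:
$$
\begin{array}{c|ccccccc}
 & L_1 & L_2 & L_3 & p & R_1 & R_2 & R_3\\ \hline
u & + & - & - & + & + & - & -\\
v & - & - & + & + & - & - & +
\end{array}
$$
By \eqref{side}, they have the same signs on the corresponding clusters. So the affine map $\pi=(u,v):\R^3\to\R^2$ satisfies
$$\pi(X_p)\subset Q_0\qquad\text{and}\qquad \pi(X_{L_i\cup R_i})\subset Q_i\quad\text{for } i=1,2,3.$$
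These are finitely many strict inequalities, so they survive a small generic perturbation of the coefficients of $\pi$. Since no three points of $X$ are collinear, we may thus assume that $\pi$ is injective on $X_p$ and that no three points of $\pi(X_p)\cup\{0\}$ are collinear.

Apply Proposition \ref{quad} to $\pi(X_p)$. Affine maps preserve convex combinations, so $n$ points of $\pi(X_p)$ in convex position would lift to $n$ points of $X$ in convex position. Hence $\pi(X_p)$ contains a $Q_i$-cap of size $m$ for some $i\in\{1,2,3\}$. For the same reason, its preimage in $X_p$ is an $X_{L_i\cup R_i}$-cap.
\end{proof}

On the other hand,
\begin{equation}\label{bad}
\text{every $t$-element set $T\subset S$ has a point $p$ which is not good for $T\setminus\{p\}$.}
\end{equation}
Otherwise, choose an $X_{T\setminus\{p\}}$-cap $K_p\subset X_p$ of size $m$ for each $p\in T$. Each point of $K_p$ lies outside the convex hull of the rest of $K_p$ together with all the other caps. So the caps are disjoint, and their union consists of $tm\ge n$ points in convex position, contrary to our assumption.

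Now color each $t$-element set $T\subset S$ by the pair $(s,\sigma)$, where $s\in\{1,\dots,t\}$ is the position in $T$ of the first point $p$ as in \eqref{bad}, and $\sigma$ is the orientation of the first four points of $T$. By the choice of $r$, there is a set $W\subset S$ of size $4t$ all of whose $t$-element subsets have the same color $(s,\sigma)$. Let $H$ consist of the first $3t+4$ points of $W$. Any four points of $H$, followed by the last $t-4$ points of $W$, form a set of this color. Hence $H$ is homogeneous.

Since $|H|=3(t-1)+7$, we can split $H$ as in \eqref{order}, with $|L_i|=s-1$ and $|R_i|=t-s$ for all $i$. For each $i$, the point $p$ is then in position $s$ in the $t$-element set $L_i\cup\{p\}\cup R_i$, so it is not good for $L_i\cup R_i$. This contradicts Proposition \ref{wind}, and proves \eqref{bound} and Theorem \ref{main}. \qed

\parag{Remark:} Coloring $t$-element sets keeps the proof short, but gives a very weak $o(n)$ term. If an explicit rate is wanted, the coloring can be replaced by the following greedy procedure.

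Let $k=4^{2t^2}$. Suk \cite{Suk14} proved that every sequence of $2^{2^{Cj}}$ points in general position in $\R^3$ has a homogeneous subsequence of length $j$, where $C$ is an absolute constant. So we can instead choose $r$ with $\log\log r=O(k)$ such that $S$ has a homogeneous subset of size $3k+2$. Let $I$ consist of every third point of this subset, so that $|I|=k$. The unused points will serve as $q_1,\dots,q_6$.

Starting from $A=B=D=\emptyset$, we maintain sets $A<B<I<D$ such that, for each $P\in\{A,B,D\}$, every $x\in P$ is good for $(P\cup I)\setminus\{x\}$. In each step, choose $I_3<p<I_1<I_2$ inside $I$, with $|I_i|=|I|/4$. By Proposition \ref{wind}, the point $p$ is good for $A\cup I_1$, for $B\cup I_2$, or for $I_3\cup D$. Accordingly, replace $(A,B,I,D)$ by
$$(A\cup\{p\},\emptyset,I_1,D),\qquad (A,B\cup\{p\},I_2,D),\qquad\text{or}\qquad (A,B,I_3,D\cup\{p\}).$$
This preserves the required property, since a point that is good for a set is good for its subsets. The first two moves increase $(|A|,|B|)$ lexicographically, and the third increases $|D|$. So within $2t^2$ steps one of $A,B,D$ has $t$ points, contradicting \eqref{bad}. Thus \eqref{bound} holds for this smaller $r$. For $t=\lfloor c\sqrt{\log\log n}\rfloor$, with $c>0$ a small constant and $n$ large, we have $\log r\le\sqrt n$, and hence
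$$\log ES_3(n)=O\left(\frac{n\log\log\log n}{\sqrt{\log\log n}}\right).$$
This is better than the rate $n/\log_{(5)}n$ noted in \cite{PZ22}, where $\log_{(5)}$ is the fivefold iterated logarithm, but far weaker than the bound of Shao \cite{Shao26}.

\section{Concluding remarks}

The proof makes essential use of the third dimension only in the sign table of Proposition \ref{wind}. To visit $Q_1,Q_2,Q_3$ both before and after $Q_0$, a sequence must change quadrant six times. Two planes in space provide exactly six changes, whereas two lines in the plane cross a convex curve at most four times.

The true order of $\log ES_3(n)$ is still unknown. A construction of K\'arolyi and Valtr \cite{KV03} gives $ES_3(n)\ge2^{c\sqrt n}$ for some constant $c>0$, and F\"uredi has conjectured that this is sharp up to the value of $c$ (see \cite{KV03}). It would be interesting to know whether Proposition \ref{quad} can also lead to a short proof of a power saving in the exponent, as in \cite{Shao26}.

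\end{document}
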